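# Finite-time uniqueness and Hölder stability in determining inclusions and a source from a single passive boundary measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the joint recovery of a piecewise constant wave speed and an initial pressure in $\mathbb R^3$ from the boundary trace of one wave. The true medium consists of finitely many solid inclusions with real-analytic boundaries, and the source is any $H^1$ function with nonzero weighted mean. The number, shapes and speeds of the inclusions are unknown, and competing media need only have uniformly Lipschitz interfaces. We prove that a measurement of finite duration determines both the speed and the source exactly. We also prove a Hölder stability estimate for the speed in this infinite-dimensional class, using finitely many low frequency coefficients of the data. This estimate fails for a generic $C^\infty$ inclusion. We assume no convexity, non-trapping or small contrast, and no relation between the speed and the source.

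## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain with connected exterior, and let $u=u_{c,f}$ solve

$$
c^{-2}\partial_t^2u-\Delta u=0\ \text{ in }\mathbb R_+\times\mathbb R^3,\qquad u(0,\cdot)=f,\quad \partial_tu(0,\cdot)=0. \tag{1.1}
$$

Here $f\in H^1(\mathbb R^3)$ is real and supported in $\overline\Omega$. The speed $c$ lies between two positive constants and has a known constant value outside $\overline\Omega$, which we normalize to $1$. The problem is the following.

**(IP)** *Recover both $c$ and $f$ from the trace of $u$ on $(0,T)\times\partial\Omega$.*

This is the acoustic step of photoacoustic and thermoacoustic tomography in an uncalibrated medium. The recovery of $f$ for known $c$ is well understood [SU1]. When both are unknown, the linearized problem is unstable in every Sobolev scale [SU2].

Earlier results fall into two groups. The first uses $T=\infty$. It covers radial speeds [FH], harmonicity assumptions [LU, KM], ordered speeds [KU] and one space dimension [F]. Our starting point is the work of Kian and Liu [KL] on piecewise constant speeds with $\sup c<\sqrt2$. They prove uniqueness for inclusions built from balls, under restrictions on the radii or the speeds, and Hölder stability for one ball of known radius. The restriction to balls comes from their use of the mean value theorem.

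The second group allows finite $T$ but links the two unknowns. The link is an inequality between their differences in [KT, MZ], a constitutive relation in [Mo], and a product structure of $f/c^2$ in [CJ]. These results also require a geometric condition that yields observability.

For inclusions of general shape, we show that a finite time suffices with no such link and no such geometric condition, and that the speed is Hölder stable. The second conclusion may be unexpected. The known estimates for general inclusions are logarithmic even with infinitely many active measurements [AD], and uniform estimates cannot be better [DR].

Both conclusions come from one observation. An interface that oscillates rapidly about the true one with amplitude $a$ is almost invisible at order $a$. At order $a^2$ it leaves a double layer whose density has one sign, so that no cancellation can occur. We show that a single unknown wave detects this layer.

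We do not solve (IP) for arbitrary bounded speeds. We also exclude true inclusions with holes, some of which are treated for $T=\infty$ in [KL]. Our observation time and Hölder exponent come from compactness arguments. They depend on the true pair and are not explicit.

Several tools are borrowed. The low frequency expansion comes from [LU, KM, KU, KL], and the link with the interior transmission problem from [FH, KU]. The fourth order form of that problem and its coercivity at imaginary frequency are classical [RS, Sy]. Continuing a field across an analytic interface, so that the competing interface becomes a free boundary, follows [AI]; see also [SS]. The sign property above is the one behind Markov's moment problem, where Putinar [P] obtained Hölder estimates for algebraic shapes.

Section 2 states the results. Sections 3 and 4 construct a family of solutions from the data and study it at large imaginary frequency. Section 5 solves two limiting problems, and Section 6 treats thin perturbations of an inclusion. Finite-time uniqueness is proved in Section 7 and stability in Section 8. The Appendix states the classical theorems that we use.

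## 2. Main results

Fix $R$ with $\overline\Omega\subset B_R=\{|x|<R\}$.

**Definition 2.1.** The pair $(c,f)$ is *admissible* if $\int c^{-2}f\,dx\ne0$ and

$$c=1+\sum_{k=1}^{k_0}(b_k-1)\mathbf 1_{\omega_k},\qquad b_k>0,\quad b_k\neq1 .$$

Here the $\omega_k$ are domains with real-analytic boundaries, their closures are disjoint subsets of $\Omega$, and $\mathbb R^3\setminus\bigcup_k\overline{\omega_k}$ is connected. We write $\Gamma=\bigcup_k\partial\omega_k$.

The condition on $f$ is that of [KM, KL]. It holds for every nonzero $f\ge0$. The competitors form a much larger class.

**Definition 2.2.** For $M\geq1$, let $\mathcal P(M)$ be the set of pairs $(\tilde c,\tilde f)$ as in (1.1) with the following properties.

1. $M^{-1}\le\tilde c\le M$ and $\|\tilde f\|_{H^1}\le M$.
2. $\tilde c$ is locally constant outside a compact set $\tilde\Gamma$.
3. Each point of $\tilde\Gamma$ is the origin of orthonormal coordinates in which $\tilde\Gamma\cap\{|x'|<M^{-2},\,|x_3|<2M^{-1}\}$ is the graph of an $M$-Lipschitz function of $x'$. The values of $\tilde c$ on the two sides of this graph differ by at least $M^{-1}$.

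A tilde marks every object associated with $(\tilde c,\tilde f)$.

### 2.1. Uniqueness results

**Theorem 2.1.** *Let $(c,f)$ be admissible and $M\ge1$. There is $T=T(c,f,\Omega,M)<\infty$ such that, for all $(\tilde c,\tilde f)\in\mathcal P(M)$,*

$$\big(\tilde u=u\ \text{ on }(0,T)\times\partial\Omega\big)\ \Longrightarrow\ \big(\tilde c=c\ \text{ and }\ \tilde f=f\big).$$

The medium may trap rays, and $f$ may be smooth or vanish on the inclusions.

### 2.2. Stability results

The Laplace transform $\hat u(p)=\int_0^\infty e^{-pt}u(t)\,dt$ has a convergent expansion $\sum_l u^{(l)}p^l$ at $p=0$ (Lemma 3.1). We measure the discrepancy of the data by

$$E_K=\sum_{l\le K}\|u^{(l)}-\tilde u^{(l)}\|_{L^2(\partial\Omega)}\qquad\text{or}\qquad \varepsilon=\|e^{-t}(u-\tilde u)\|_{L^2(\mathbb R_+\times\partial\Omega)} .$$

**Theorem 2.2.** *Let $(c,f)$ be admissible and $M\ge1$. There are $K\in\mathbb N$ and $C,\theta>0$, depending on $(c,f,\Omega,M)$, such that for all $(\tilde c,\tilde f)\in\mathcal P(M)$,*

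$$\|c-\tilde c\|_{L^1}\le CE_K^{\theta},\tag{2.1}$$

$$\|c-\tilde c\|_{L^1}+\|e^{-t}u_{c,f-\tilde f}\|_{L^2(\mathbb R_+\times\partial\Omega)}\le C\varepsilon^\theta.\tag{2.2}$$

By (2.2), any stability estimate for the source in the known medium $c$ remains valid when the medium is unknown, at the cost of a power. For example, if $\|g\|_{L^2}\le C\|u_{c,g}\|_{L^2((0,T)\times\partial\Omega)}$ for some $T$ and all sources $g$, then $\|f-\tilde f\|_{L^2}\le C\varepsilon^\theta$.

Near $c$, the competitor needs no regularity at all. Put $\beta_k=b_k^{-2}-1$. For small $\delta>0$, let $\mathcal L_\delta$ be the set of speeds of the form

$$\tilde c^{-2}=1+\sum_k\tilde\beta_k\rho_k,\qquad|\tilde\beta_k-\beta_k|\le\delta,$$

where $\rho_k:\mathbb R^3\to[0,1]$ is measurable and equals $\mathbf 1_{\omega_k}$ at distance greater than $\delta$ from $\partial\omega_k$. This class contains fractal and diffuse interfaces.

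**Theorem 2.3.** *Let $(c,f)$ be admissible and $M\geq1$. There are $\delta,K,C,\theta$ such that (2.1) and (2.2) hold whenever $\tilde c\in\mathcal L_\delta$ and $\|\tilde f\|_{H^1}\le M$.*

Analyticity of the true interface cannot be weakened to smoothness. Suppose that $\overline{B_{2r}}\subset\Omega$, and fix $f$ and a positive $b\ne1$. For $h$ in $\mathcal X=\{h\in C^\infty(\mathbb S^2):\|h\|_{C^1}<1/4\}$, let $c_h$ equal $b$ on $\{|x|<r(1+h(x/|x|))\}$ and $1$ elsewhere.

**Proposition 2.4.** *For $h$ in a residual subset of $\mathcal X$, there are no $K,C,\theta$ such that (2.1) holds at $(c_h,f)$ for all competitors $(c_{h'},f)$, $h'\in\mathcal X$.*

## 3. Low frequency representation

From now on, $n=c^{-2}$ and $q=n-\tilde n$. Let $G_p$ denote convolution with $e^{-p|x|}/(4\pi|x|)$. For $\operatorname{Re}p>0$, the function $v(p)=\hat u(p)/p$ solves $(-\Delta+p^2n)v=nf$. Hence

$$v(p)=G_pS(p),\qquad S(p)=nf-p^2(n-1)v(p).\tag{3.1}$$

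**Lemma 3.1.** *Let $(c,f)$ be as in (1.1), with $c$ measurable, $M^{-1}\le c\le M$ and $\|f\|_{H^1}\le M$. Then $v$ extends meromorphically to $\mathbb C$ with values in $H^2_{\rm loc}$. For some $p_0=p_0(M,R)>0$, it is holomorphic and bounded in $H^2(B_{2R})$ by $C(M,R)$ on*

$$\Pi=\{|p|<p_0\}\cup\{|p|<4,\ |\arg p|<\pi/4\}.$$

*Under these bounds, its Taylor coefficients at $0$ depend continuously on $(c,f)\in L^1(\Omega)\times L^2$.*

*Proof.* The operator $p^2G_p(n-1)$ is compact on $L^2(B_R)$ and entire in $p$. Its norm is at most $1/2$ for small $|p|$. The analytic Fredholm theorem and (3.1) give the extension. The Neumann series gives the bound near $0$ and the continuity. On the rest of $\Pi$ the bound follows from the energy estimate. ∎

The coefficient of $p$ in $v$ is the constant $m/2$, where $m=-\frac1{2\pi}\int nf$. When $m\neq0$ we define

$$U(p^2)=\frac{v(p)-v(-p)}{mp}.$$

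The source cancels in this difference. Thus $U$ is meromorphic in $\lambda=p^2$ and $\Delta U=\lambda nU$ in $\mathbb R^3$. Near $\lambda=0$,

$$U(\lambda)=\sum_{l\ge0}\lambda^lU_l,\qquad U_0=1,\qquad\Delta U_{l+1}=nU_l .$$

Each $U_l$ is bounded in $C^1(\overline{B_R})$, uniformly when $|m|$ is bounded below. For an admissible pair, (A1) of the Appendix shows that $U_l$ is analytic on $\overline{\omega_k}$ and that $U$ is meromorphic with values in $C^\infty(\overline{\omega_k})$. The differences $W_l=U_l-\tilde U_l$ satisfy

$$W_0=0,\qquad \Delta W_{l+1}=nW_l+q\tilde U_l.\tag{3.2}$$

**Lemma 3.2.** *Consider two pairs as in Lemma 3.1, with $m\neq0$. Then $E_K\le C_K\varepsilon^{\theta}$ for some $\theta>0$. If $E_2$ is small, then $|\tilde m|\ge|m|/2$ and*

$$\|W_l\|_{L^2(B_{2R}\setminus B_R)}\le C_lE_{2l+2}^{1/2}.$$

*Proof.* For $\operatorname{Re}p\ge2$ we have $\|\hat u(p)-\hat{\tilde u}(p)\|_{L^2(\partial\Omega)}\le C\varepsilon$. The two-constants theorem on $\Pi$ and Cauchy's estimates give the first claim.

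The single layer operator $H^{-1/2}(\partial\Omega)\to H^{1/2}(\partial\Omega)$ with kernel $e^{-p|x-y|}/(4\pi|x-y|)$ is holomorphic in $p$ and invertible at $p=0$ [Mc]. Outside $\overline\Omega$, the function $v-\tilde v$ is the single layer potential with the same trace. This holds for small $p>0$, and hence for all $p$ near $0$. Its Taylor coefficients outside $\overline\Omega$ are therefore bounded by the $H^{1/2}(\partial\Omega)$ norms of the coefficients of equal or lower order. Interpolate between $L^2(\partial\Omega)$ and $H^1(\partial\Omega)$, and recall that $mU_l/2$ is the coefficient of $p^{2l+1}$ in $v$. ∎

**Lemma 3.3.** *Let $m\ne0$. There are $C$ and a sequence $\tau\to+\infty$, avoiding any prescribed discrete set, along which*

$$0<\|U(\tau^2)\|_{L^2(B_{2R})}\le e^{C\tau}\|U(\tau^2)\|_{L^2(B_R)} .$$

*Proof.* By (3.1),

$$U(p^2)+p^2G_{-p}\big((n-1)U(p^2)\big)=J(p):=\frac{(G_p-G_{-p})S(p)}{mp}.\tag{3.3}$$

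The function $J$ is holomorphic for $\operatorname{Re}p>0$ and tends to $1$ as $p\to0$. For $\operatorname{Re}p\ge1$ we have $\|S(p)\|_{L^2}\le C|p|$, so $\|J(p)\|_{L^2(B_{2R})}\le Ce^{3R\operatorname{Re}p}$.

Thus $e^{-3Rp}\int_{B_R}J(p)\,dx$ is bounded, holomorphic and not identically zero in a half-plane. By the Phragmén–Lindelöf theorem, its modulus exceeds $e^{-C\tau}$ along a real sequence $\tau\to\infty$, which we may perturb slightly. Along this sequence, (3.3) gives

$$\|U\|_{L^2(B_R)}\ge e^{-C\tau},\qquad \|U\|_{L^2(B_{2R})}\le e^{C\tau}\big(1+\|U\|_{L^2(B_R)}\big).$$

The lemma follows. ∎

## 4. Growth at large imaginary frequency

Let $(c,f)$ be admissible, let $\tau$ run through the sequence of Lemma 3.3, and put

$$V=U(\tau^2)/\|U(\tau^2)\|_{L^2(B_{2R})}.$$

The function $V(x)e^{i\tau s}$ is annihilated by $\Delta_x+n\partial_s^2$, which does not depend on $\tau$. So (A1) and the Cauchy–Kovalevskaya theorem give the following facts at each $x\in B_{2R}$.

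* **(H1)** The function $V$, or its restriction to either side of $\Gamma$ if $x\in\Gamma$, extends holomorphically to a complex ball about $x$. The radius and the bound are independent of $\tau$.
* **(H2)** If $x\in\Gamma$ and one extension is bounded by $\epsilon$ on the complex ball of radius $r$, then the other is bounded by $C_re^{r\tau}\epsilon$ on a neighborhood of $x$ independent of $\tau$.

Define the upper semicontinuous function

$$\Phi(x)=\lim_{r\to0}\ \limsup_{\tau\to\infty}\ \tau^{-1}\log\sup_{B(x,r)}|V|\ \in[-\infty,0].$$

**Lemma 4.1.** *(i) The maximum of $\Phi$ on any closed ball in $B_R$ is finite.*

*(ii) Let $\mathcal C$ be a truncated open cone with vertex $x$, and let $b>0$. If $\|V\|_{L^2(\mathcal C)}=O(e^{-b\tau})$, then $\Phi(x)\le-b$.*

*Proof.* (i) Consider the set of points of $B_{2R}$ near which $V$ decays faster than every exponential. It is open. It is also closed, by (H1), the two-constants theorem and (H2). By Lemma 3.3 it is not all of $B_{2R}$, so it is empty. If $\Phi=-\infty$ on a closed ball, then by compactness the center of that ball would belong to this set.

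(ii) The cone contains an open parallelepiped with vertex $x$ that lies on one side of $\Gamma$. Let $\eta>0$. By (H1) and interpolation, $|V|=O(e^{-(b-\eta)\tau})$ there. Apply the two-constants theorem in the direction of each of the three edges. The harmonic measure of a radial slit in a disc tends to $1$ at the center, so the extension is $O(e^{-(b-2\eta)\tau})$ on a small complex ball about $x$. By (H2), $\Phi(x)\le-b+3\eta$. ∎

Let $D\subset B_R$ be compact with nonempty interior, and let $0<\kappa<\min(1,\inf\sqrt n)$. We call $x\in D$ a *peak* if $\Phi+\varphi$ attains its maximum over $D$ at $x$ for some $\varphi\in C^\infty(\mathbb R^3)$ with $\sup|\nabla\varphi|<\kappa$. The maximum is finite by Lemma 4.1. **Peaks always exist**, as one sees by taking $\varphi=0$.

After a small change of $\varphi$, we may assume that the maximum equals $0$ and is attained only at $x$. Call a quantity *negligible* if it is $O(e^{-\eta\tau})$ for some $\eta>0$. Interior estimates and Lemma 4.1(ii) give two properties of a peak.

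* **(P1)** $e^{\tau\varphi}(|V|+|\nabla V|)$ is at most $e^{o(\tau)}$ on $D$. It is negligible on $D$ outside any neighborhood of $x$.
* **(P2)** $\|e^{\tau\varphi}V\|_{L^2(\mathcal C)}$ is not negligible for any truncated open cone $\mathcal C$ with vertex $x$.

**Lemma 4.2.** *No interior point of $D$ is a peak.*

*Proof.* Suppose that $x$ is such a peak, and let $\chi\in C_0^\infty(\operatorname{int}D)$ equal $1$ near $x$. The equation for $V$ gives

$$\int|\nabla(\chi e^{\tau\varphi}V)|^2+\tau^2n\chi^2e^{2\tau\varphi}V^2=\int|\nabla(\chi e^{\tau\varphi})|^2V^2.$$

Since $\kappa^2<\inf n$, (P1) shows that $\|\chi e^{\tau\varphi}V\|_{L^2}$ is negligible. This contradicts (P2). ∎

The next lemma handles the points where a contrast changes sign or degenerates.

**Lemma 4.3.** *Let $O$ be a neighborhood of $z\in\Gamma$ with $\Gamma\cap O\subset D$. Let $Z\subset\Gamma\cap O$ be the zero set of an analytic function that does not vanish identically near $z$. If $O\setminus Z$ contains no peak, then $z$ is not a peak.*

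*Proof.* Suppose that $z\in Z$ is a peak, with weight $\varphi$. Choose $\kappa'>0$ so small that $\sup|\nabla\varphi|+\kappa'<\kappa$ and $\Phi+\varphi+\kappa'\operatorname{dist}(\cdot,Z)\le0$ on $D\setminus O$. Let $d_\eta$ be a smooth $1$-Lipschitz function within $\eta$ of $\operatorname{dist}(\cdot,Z)$.

The maximum of $\Phi+\varphi+\kappa'd_\eta$ over $D$ is attained at a peak, hence on $Z$ or outside $O$. It is therefore at most $\kappa'\eta$. Letting $\eta\to0$, we get

$$\Phi+\varphi\le-\kappa'\operatorname{dist}(\cdot,Z)\quad\text{on }D.$$

Choose analytic coordinates in which $z=0$, $\Gamma=\{x_3=0\}$, and the leading homogeneous part of the function defining $Z$ is nonzero at $e_1$. Then $\operatorname{dist}(te_1,Z)$ is comparable to $|t|$. Let $\varphi_1$ be the affine Taylor polynomial of $\varphi$ at $0$. For some $c_0,r>0$,

$$(\Phi+\varphi_1)(te_1)\le-c_0|t|,\qquad -r\le t\le r.$$

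For real $x$ near $0$, use the extension of $V$ from the side containing $x$ to define

$$h(t)=\tau^{-1}\log\big|(e^{\tau\varphi_1}V)(x+te_1)\big|,\qquad t\in\mathbb C,\ |t|\le r.$$

This function is subharmonic and bounded above, uniformly in $x$ and $\tau$. Given $\eta>0$, compactness of $[-r,r]$ gives $h(t)\le\eta-c_0|t|$ for real $t$, once $\tau$ is large and $x$ lies in a neighborhood of $0$ depending on $\eta$.

The function $\frac2\pi\operatorname{Im}(t\log(-it))$ is harmonic in the upper half-plane and equals $-|t|$ on $\mathbb R$. In the upper half-disc, the harmonic measure of the circular arc is $O(\operatorname{Im}t)$ near $0$. Hence, for $t=\varrho e^{i\vartheta}$ with $\varrho\leq r/2$ and $0\le\vartheta\le\pi$,

$$h(t)\le\eta+\frac{2c_0}\pi\varrho\Big[(\log\varrho+C)\sin\vartheta-\Big(\frac\pi2-\vartheta\Big)\cos\vartheta\Big],$$

with $C$ independent of $\eta$. Fix $\varrho$ with $\log\varrho+C\le-1$. The bracket is then at most $-\sin\vartheta-\cos^2\vartheta\le-1$.

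The lower half-disc is treated in the same way, so $h(0)\le\eta-2c_0\varrho/\pi$. For small $\eta$ this gives $(\Phi+\varphi)(z)<0$, a contradiction. ∎

## 5. Two limiting problems

### 5.1. Equality of all low frequency coefficients

**Proposition 5.1.** *Let $(c,f)$ be admissible and $(\tilde c,\tilde f)\in\mathcal P(M)$. If $E_K=0$ for all $K$, then $\tilde c=c$.*

*Proof.* Suppose that $q\neq0$. Let $G$ be the unbounded component of $\mathbb R^3\setminus\operatorname{supp}q$, and let $D=\mathbb R^3\setminus G$. By Lemma 3.2 and unique continuation, $U=\tilde U$ in $G$.

Let $\tau^2$ avoid the poles of $U$ and $\tilde U$, and set $W=(U-\tilde U)(\tau^2)/\|U(\tau^2)\|_{L^2(B_{2R})}$. Then

$$W\in H^2(\mathbb R^3),\qquad\operatorname{supp}W\subset D,\qquad(\Delta-\tau^2\tilde n)W=\tau^2qV.\tag{5.1}$$

We show that $D$ has no peak when $\kappa$ is small, which is a contradiction. Call $x\in\partial D$ *simple* if, near $x$, the set $D$ is one side of a Lipschitz graph, and $n,\tilde n$ are distinct constants $n_1,n_2$ on that side.

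*Step 1: simple points are not peaks.* Suppose that $x$ is a simple peak, and let $\chi$ be a cutoff with small support, equal to $1$ near $x$. For smooth $\psi$ with $|\nabla\psi|\le\kappa$, multiplying (5.1) by $e^{2\tau\psi}W$ and using elliptic regularity gives

$$\|e^{\tau\psi}W\|_{H^2}\le C\tau^2\|e^{\tau\psi}V\|_{L^2(D)}.$$

We can choose $\psi\ge\varphi$ with $\Phi+\psi\le0$ on $D$ and $\psi>\varphi$ on $\operatorname{supp}\nabla\chi$. Hence the $H^2$ norm of $e^{\tau\varphi}W$ is at most $e^{o(\tau)}$, and it is negligible on $\operatorname{supp}\nabla\chi$.

Put $P_i=\Delta-\tau^2n_i$, $Y=\chi e^{\tau\varphi}W$ and $\|Y\|_\tau^2=\sum_{l\le2}\tau^{4-2l}\|\nabla^lY\|_{L^2}^2$. We have $Y\in H_0^2(\operatorname{int}D)$, and $P_1P_2W=0$ in $\operatorname{int}D$ near $x$. Therefore $\int P_2W\,P_1(\chi e^{\tau\varphi}Y)=0$. Commuting the weights gives, for large $\tau$,

$$C^{-1}\|Y\|_\tau^2\le\int P_2Y\,P_1Y\le C\kappa\|Y\|_\tau^2+\text{negligible},$$

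where $C$ depends only on the bounds for $n$ and $\tilde n$. For small $\kappa$, the norm $\|Y\|_\tau$ is thus negligible. Since $P_2W=\tau^2(n_1-n_2)V$ in $D$ near $x$, this contradicts (P2).

*Step 2: the remaining boundary points.* We have $\partial D\subset\Gamma\cup\tilde\Gamma$, and a point of $\partial D$ that lies on only one of the two interfaces is simple.

Let $z\in\partial D\cap\Gamma\cap\tilde\Gamma$. In a small cylinder $O$ about $z$, choose a point $x_0\in G$ off both interfaces. Let $\Sigma$ and $\tilde\Sigma$ be the sides of $\Gamma$ and $\tilde\Gamma$ that do not contain $x_0$. Then $q=a_1\mathbf 1_\Sigma+a_2\mathbf 1_{\tilde\Sigma}$ in $O$, with $a_1a_2\neq0$.

Let $s$ be the analytic solution of $\Delta s=1$ near $z$ with zero Cauchy data on $\Gamma$. By (3.2),

$$\Delta(W_1-a_1s\mathbf 1_\Sigma)=a_2\mathbf 1_{\tilde\Sigma}.$$

The function in parentheses vanishes near $x_0$, and hence on $O\setminus\tilde\Sigma$. By (A2), $\tilde\Gamma$ is analytic near $z$.

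If $\tilde\Gamma=\Gamma$ near $z$, then $z$ is simple. Otherwise $Z=\Gamma\cap\tilde\Gamma$ is locally a proper analytic subset of $\Gamma$. Since $q$ jumps across $\Gamma\setminus Z$, we have $\Gamma\subset D$ near $z$. The nearby points of $D\setminus Z$ are interior or simple, so they are not peaks. By Lemma 4.3, neither is $z$. ∎

**Corollary 5.2.** *Let $(c,f)$ be admissible, and consider a sequence in $\mathcal P(M)$ along which $E_K\to0$ for every $K$. Then $\tilde c_j\in\mathcal L_{\delta_j}$ for large $j$, with $\delta_j\to0$.*

*Proof.* By the Arzelà–Ascoli and Rellich theorems, every subsequence has a further subsequence that converges in $L^1\times L^2$ to an element of $\mathcal P(M)$, with Hausdorff convergence of the interfaces. By Lemma 3.1 and Proposition 5.1, the limiting speed is $c$. Hence $\tilde\Gamma_j\to\Gamma$. Outside a shrinking layer about $\Gamma$, the speed $\tilde c_j$ equals $1$ in the exterior and a constant $\tilde b_k\to b_k$ in $\omega_k$.

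Now let $x\notin\tilde\Gamma_j$ lie in the layer about $\partial\omega_k$. It belongs to one of the cylinders of Definition 2.2. Move it a small fixed distance parallel to the axis, away from the graph. The value of $\tilde c_j$ does not change, and for large $j$ the endpoint lies outside the layer. So $\tilde c_j(x)\in\{1,\tilde b_k\}$. ∎

### 5.2. The linearized problem with a double layer

In this subsection and in Sections 6–8, $\omega$ is one of the inclusions, $\beta\ne0$ is its contrast, and $n_0=1+\beta$. We write $\nu$ for the outer normal and $d$ for the signed distance to $\partial\omega$, negative inside. The surface $\partial\omega$ is connected.

**Proposition 5.3.** *Let $a\in\mathbb R$ and $\gamma_*\in\mathcal D'(\partial\omega)$, and let $\mu\ge0$ be a finite measure on $\partial\omega$. For $P\in C^\infty(\overline\omega)$ put*

$$\ell(P)=a\int_\omega P+\beta\,\gamma_*(P|_{\partial\omega})-\beta\int_{\partial\omega}\partial_\nu P\,d\mu.\tag{5.2}$$

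*If $\ell\big(U(p^2)e^{p\sqrt{n_0}\,\xi\cdot x}\big)=0$ for all $\xi\in\mathbb S^2$ and all $p$ near $0$, then $a=0$, $\gamma_*=0$ and $\mu=0$.*

*Proof. Step 1: an integral identity.* The hypothesis extends meromorphically in $p$. Fix $\lambda=p^2>0$, not a pole of $U$. The distribution $\Psi\mapsto\ell(U\Psi)$ is supported in $\overline\omega$ and annihilates the exponentials above. Its image under $G_{\sqrt{\lambda n_0}}$ therefore vanishes near infinity, by expansion in spherical harmonics, and hence outside $\overline\omega$. It follows that

$$\ell(U\Psi)=0\quad\text{for all }\Psi\in C^\infty(\overline\omega)\text{ with }\Delta\Psi=\lambda n_0\Psi.\tag{5.3}$$

Letting $\lambda\to0$ with fixed Dirichlet data, we see that $\ell$ annihilates harmonic functions.

Let $w\in L^1(\omega)$ solve $\Delta w=a$ with boundary value $g=-\beta\mu$. Subtracting from $P$ the harmonic function with the same trace and applying Green's formula gives $\ell(P)=\int_\omega w\,\Delta P$. Thus (5.3) becomes

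$$\int_\omega w\,e(U,\Psi)=0,\qquad e(U,\Psi):=\nabla U\cdot\nabla\Psi+\lambda n_0U\Psi .\tag{5.4}$$

Suppose first that $a=0$. Then $w$ has one sign. Taking $\Psi=U$ with $\lambda$ small gives $w=0$. Hence $\mu=0$ and $\ell=0$, so $\gamma_*=0$. It remains to exclude $a\neq0$, which we now assume.

*Step 2: regularity of $w$.* Fix $\lambda>0$ so small that $U>0$ on $\overline\omega$. Then $\int_{\partial\omega}\partial_\nu U>0$, so $Z_0=\{\partial_\nu U=0\}$ is a proper analytic subset of $\partial\omega$.

Let $\Lambda_\lambda$ be the Dirichlet-to-Neumann map of $\Delta-\lambda n_0$ in $\omega$. Let $T_0$ and $T_1$ vanish on $\partial\omega$ and solve $\Delta T_0=1$ and $(\Delta-\lambda n_0)T_1=U$. By Green's formula, (5.3) says that

$$(\partial_\nu U)g+\Lambda_\lambda(Ug)-U\Lambda_0g=a\,(U\partial_\nu T_0-\partial_\nu T_1).$$

The right side is analytic. The operator on the left is $\partial_\nu U+[\Lambda_0,U]+(\Lambda_\lambda-\Lambda_0)U$. It has order $0$, and the real part of its principal symbol is $\partial_\nu U$. By (A3), $g$ is analytic off $Z_0$. So $w$ is analytic up to $\partial\omega\setminus Z_0$.

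Since $\Delta w=a\ne0$, on each component of $\partial\omega\setminus Z_0$ there is a least $s\in\{0,1,2\}$ such that $\partial_\nu^sw\not\equiv0$. Let $Z_1$ be the union of the zero sets of these functions. Near a point of $\partial\omega\setminus(Z_0\cup Z_1)$, the function $w$ equals $|d|^s$ times a nonvanishing continuous function.

*Step 3: such a point is not a peak of $D=\overline\omega$.* Suppose that $x\in\partial\omega\setminus(Z_0\cup Z_1)$ is a peak. Take a cutoff $0\le\chi\le1$, equal to $1$ near $x$. After shrinking its support and multiplying $w$ by a constant, we have $\frac12|d|^s\le w\le2|d|^s$ on $\operatorname{supp}\chi$. Now let $\lambda=\tau^2$, and put

$$Q=\chi^2e^{2\tau\varphi},\qquad I_l=\int_\omega|d|^lQ\,e(V,V),\qquad I=\int_\omega QV^2 .$$

By (P1), these integrals are at most $e^{o(\tau)}$, and terms containing derivatives of $\chi$ are negligible. The inequalities below hold for large $\tau$ up to negligible terms, with $C$ independent of $x$, $\varphi$ and small $\kappa$.

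Testing the equation for $V$ with $|d|^{l+1}QV$ gives $I_{l+1}\le C\tau^{-1}I_l+C\kappa I_{l+1}$. Together with Hardy's inequality $\int_0^\infty X^2dt\le4\int_0^\infty t^2|X'|^2dt$ along the normals, this yields

$$I_{l+1}\le C\tau^{-1}I_l,\qquad I\le CI_2.\tag{5.5}$$

Let $Y\in H_0^1(\omega)$ solve

$$(\Delta-\tau^2n_0)Y=(\Delta-\tau^2n_0)(QV)=2\nabla\cdot(V\nabla Q)-V\Delta Q .$$

Testing with $e^{-2\tau\varphi}Y$ gives

$$\int_\omega e^{-2\tau\varphi}e(Y,Y)\le C\kappa^2\tau^2I.$$

Local $W^{2,4}$ estimates on balls of radius $1/\tau$ then give $e^{-\tau\varphi}(|Y|+|\nabla Y|)\le e^{o(\tau)}$ on $\overline\omega$. Since $w\in L^1$, (P1) shows that the part of $\int w\,e(V,Y)$ outside $\{\chi=1\}$ is negligible.

Take $\Psi=QV-Y$ in (5.4). We obtain

$$I_s\le C\kappa I_s+C\kappa\tau\,I_{2s}^{1/2}I^{1/2}.$$

By (5.5), $I_{2s}\le C\tau^{-s}I_s$ and $I\le C\tau^{s-2}I_s$. Hence $I_s\le C\kappa I_s$ up to negligible terms. For small $\kappa$, it follows that $I_s$ is negligible, and so is $I$. This contradicts (P2).

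*Step 4.* By Step 3 and Lemma 4.2, all peaks lie in $Z_0\cup Z_1$. Lemma 4.3 excludes first the points of $Z_1$ and then those of $Z_0$. So there is no peak, a contradiction. ∎

## 6. Thin perturbations of an inclusion

Consider a sequence $\tilde c_j\in\mathcal L_{\delta_j}$ with $\delta_j\to0$. We omit the index $j$. Fix a small neighborhood $O$ of $\overline\omega$, away from the other inclusions, and write $q$ for $q\mathbf 1_O$. Then

$$q=\alpha\mathbf 1_\omega+\tilde\beta\sigma,\qquad\alpha=\beta-\tilde\beta,\qquad\sigma=\mathbf 1_\omega-\rho .$$

The essential property is the sign condition $\sigma d\le0$. Let $\pi$ be the normal projection onto $\partial\omega$, and put

$$A=|\alpha|+\int|\sigma d|\,dx,\qquad\gamma(h)=\int\sigma\,(h\circ\pi)\,dx .$$

For $P\in C^1(\overline O)$, Taylor's formula and the sign condition give

$$\int qP=\alpha\int_\omega P+\tilde\beta\gamma(P|_{\partial\omega})-\tilde\beta\int|\sigma d|\,(\partial_\nu P)\circ\pi\,dx+o(A),\tag{6.1}$$

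$$\Big|\int qP-\tilde\beta\gamma(P|_{\partial\omega})\Big|\le CA\|P\|_{C^1}.\tag{6.2}$$

**Lemma 6.1.** *We have $\|q\|_{L^1}\le CA^{1/2}$. Suppose moreover that $N\ge A>0$, that $N\to0$, and that $\gamma(P|_{\partial\omega})=O(N)$ for every polynomial $P$. Then $\|q\|_{H^{-1}}=o(N^{1/2})$.*

*Proof.* For $y\in\partial\omega$ let $m_\sigma(y)=\int|\sigma(y+t\nu(y))|\,dt$, the integral being taken across the layer. Since $|\sigma|\le1$,

$$m_\sigma(y)^2\le4\int|t\,\sigma(y+t\nu(y))|\,dt.$$

So $\|m_\sigma\|_{L^2(\partial\omega)}\le CA^{1/2}$, which gives the first claim.

In normal coordinates, $H^{3/4}$ embeds in $L^2_yL^\infty_t$. Therefore $\sigma/N^{1/2}$ is bounded in $H^{-3/4}$ and precompact in $H^{-1}$. By (6.2), $\int\sigma P=O(N)$ for every polynomial $P$. Each limit point of $\sigma/N^{1/2}$ thus has compact support and annihilates polynomials, so it is zero. Finally, $\alpha=O(N)$. ∎

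Given such an $N$, we pass to a subsequence along which

$$\alpha/N\to a,\qquad N^{-1}|\sigma d|\,dx\rightharpoonup\mu,\tag{6.3}$$

where $\mu\ge0$ is a measure on $\partial\omega$. No mass is lost in this limit: $A/N\to|a|+\mu(\partial\omega)$.

## 7. Proof of Theorem 2.1

Suppose that for each $j$ there is a pair in $\mathcal P(M)$ with $\tilde c_j\ne c$ and $\tilde u_j=u$ on $(0,j)\times\partial\Omega$. The energy estimate gives $\varepsilon\to0$. By Lemma 3.2 and Corollary 5.2, we are in the setting of Section 6.

Along a subsequence, $A>0$ for some fixed inclusion $\omega$. Let $\delta\ge0$ be the least number such that $\sigma$ is supported in $\{|d|\le\delta\}$. If $\delta>0$, take a point of $\operatorname{supp}\sigma$ with $|d|=\delta$. By the Lipschitz condition, $|\sigma|=1$ on a fixed fraction of the ball of radius $\delta/2$ about that point. Hence

$$\delta^4\le CA.\tag{7.1}$$

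Set $N=A+\|\gamma\|_{H^{-5}(\partial\omega)}$. Lemma 6.1 applies. We may assume that (6.3) holds and that $\gamma/N\rightharpoonup\gamma_*$ in $H^{-5}(\partial\omega)$. We shall show that $(a,\gamma_*,\mu)$ is both zero and nonzero.

*Step 1: the difference of the waves.* Extend $u$ and $\tilde u$ evenly in $t$. Let $z$ and $\tilde z$ be their convolutions in time with a fixed even function $\zeta\in C_0^\infty(\mathbb R)$ of integral $1$. By the equation, each time derivative of $z$ and $\tilde z$ is bounded in $C^1(\overline O)$, uniformly in $t$ and $j$. By (A1), $z$ is smooth on $\mathbb R\times\overline\omega$, with bounded derivatives.

Uniqueness for the exterior Dirichlet problem gives $u=\tilde u$ outside $\Omega$ for $|t|<j$. By (A4), for $|t|<j-C$ the equality extends to all points outside the inclusions and their layers. For such $t$, the function $y=(z-\tilde z)\mathbf 1_O$ is supported in $\{d\le\delta\}$ and satisfies

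$$(n\partial_t^2-\Delta)y=-q\,\partial_t^2\tilde z.\tag{7.2}$$

Put $\Box=n_0\partial_t^2-\Delta$ and $L=\{0<d\le\delta\}$. Then

$$\Box y=F:=-q\,\partial_t^2\tilde z+\beta\mathbf 1_L\partial_t^2y .$$

Let $\mathcal E$ be the retarded fundamental solution of $\Box$. Since $y$ has compact spatial support, Huygens' principle gives $y=\mathcal E*F$ in $O$. This formula involves $F$ only on a preceding time interval of fixed length $t_0$. The energy estimate and the equation give

$$\|y(t)\|_{H^1}\le C\sup_{|t'-t|\le t_0+1}\big(\|F(t')\|_{H^{-1}}+\|\partial_tF(t')\|_{H^{-1}}\big).$$

Also, $\|y\|_{L^2(L)}\le C\delta\|y\|_{H^1}$ by Poincaré's inequality. Both bounds hold for all time derivatives of $y$. Iterating three times and using (7.1) and Lemma 6.1, we find

$$\|\partial_t^ly(t)\|_{H^1}\le C_l\big(\|q\|_{H^{-1}}+\delta^3\big)=o(N^{1/2}),\tag{7.3}$$

uniformly on bounded time intervals.

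*Step 2: test waves.* Let $\Psi\in C_0^\infty(\mathbb R;C^3(\overline O))$ satisfy $\Box\Psi=0$ in $\mathbb R\times\omega$, and put $P_\Psi=\int\partial_t^2z\,\Psi\,dt$. We claim that

$$\int qP_\Psi\,dx=o(N),\tag{7.4}$$

uniformly for $\Psi$ in bounded sets with fixed time support.

Set $\Psi'=\Psi-\frac\beta2d_+^2\,\partial_t^2\Psi$, where $d_+=\max(d,0)$. Then $(n\partial_t^2-\Delta)\Psi'=O(d_+)$. Testing (7.2) with $\Psi'$ gives

$$\int qP_\Psi=\iint q\,\partial_t^2y\,\Psi-\iint q\,\partial_t^2\tilde z\,(\Psi'-\Psi)-\iint y\,(n\partial_t^2-\Delta)\Psi'.$$

The three terms are bounded, respectively, by

$$C\|q\|_{H^{-1}}\sup_t\|\partial_t^2y\|_{H^1},\qquad C\delta A,\qquad C\delta^{5/2}\sup_t\|y\|_{H^1},$$

with suprema over the time support of $\Psi$. Each is $o(N)$ by (7.1) and (7.3). This proves (7.4).

*Step 3: the limit is zero.* Take $\Psi=\psi(t-\sqrt{n_0}\,\xi\cdot x)$ with $\psi\in C_0^\infty(\mathbb R)$ and $\xi\in\mathbb S^2$. By (6.1) and (7.4), $\ell(P_\Psi)=0$, with $\ell$ as in (5.2). Since $z$ has bounded derivatives on $\mathbb R\times\overline\omega$, this identity extends to Schwartz functions $\psi$.

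For frequencies $|r|<p_0$, the Fourier transform of $u$ in time is

$$\hat u(ir)+\hat u(-ir)=-mr^2U(-r^2).$$

So if $\psi(t)=\int e^{-irt}b(r)\,dr$ with $b\in C_0^\infty(-p_0,p_0)$, then

$$\int\partial_t^2z(t,x)\,\psi(t-t')\,dt=m\int b(r)\,r^4\,\mathcal F\zeta(r)\,U(-r^2,x)\,e^{irt'}dr.\tag{7.5}$$

As $b$ is arbitrary, $\ell\big(U(p^2)e^{p\sqrt{n_0}\,\xi\cdot x}\big)=0$ for small imaginary $p$, and hence for all small $p$. Proposition 5.3 gives $a=0$, $\gamma_*=0$ and $\mu=0$. Since $H^{-5}(\partial\omega)$ embeds compactly in $H^{-6}(\partial\omega)$, we conclude that

$$A+\|\gamma\|_{H^{-6}(\partial\omega)}=o(N).\tag{7.6}$$

*Step 4: the limit is not zero.* In (7.5), take $t'=0$ and a nonzero even $b\ge0$ supported close to $0$. Since $U(0)=1$, the result has no zero on $\overline\omega$. Truncating $\psi$, we obtain $\chi\in C_0^\infty(\mathbb R)$ such that $F_0=\int\chi\,\partial_t^2z\,dt$ has no zero on $\partial\omega$.

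For $h\in H^5(\partial\omega)$, extend the harmonic function in $\omega$ with trace $h$ to a function $h^\sharp\in H^{11/2}(\mathbb R^3)$. We do this linearly and boundedly, with fixed compact support. Put

$$\Psi_h=\chi h^\sharp-\mathcal E*(n_0\chi''h^\sharp).$$

Then $\Box\Psi_h=0$ in $\mathbb R\times\omega$. By Huygens' principle, $\Psi_h$ has fixed compact time support over $\overline O$. Its second term takes values in $H^{13/2}$, so

$$P_{\Psi_h}|_{\partial\omega}=F_0h+\mathcal Kh,\qquad\mathcal K:H^5(\partial\omega)\to H^6(\partial\omega)\ \text{bounded}.$$

Apply (6.2) and (7.4), and take the supremum over $\|h\|_{H^5}\le1$. Multiplication by $F_0$ is invertible on $H^5(\partial\omega)$, so

$$\|\gamma\|_{H^{-5}}\le C\|\gamma\|_{H^{-6}}+CA+o(N).$$

With (7.6) this gives $N=o(N)$, a contradiction. Hence $\tilde c=c$ once $T$ is large enough.

*Step 5: the source.* If $\tilde c=c$, then by (A4), $u-\tilde u$ vanishes outside the inclusions for $|t|<T-C$. On each inclusion it is a spatially compactly supported solution of a wave equation with constant coefficients. For large $T$, Huygens' principle forces it to vanish at $t=0$. Thus $\tilde f=f$. ∎

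## 8. Stability estimates

**Proof of (2.1) in Theorems 2.2 and 2.3.** If (2.1) fails, there is a sequence of competitors with

$$\|c-\tilde c_j\|_{L^1}>jE_j^{1/j},$$

where $E_j$ is computed for the $j$-th competitor. We may assume that $\tilde c_j\in\mathcal L_{\delta_j}$ with $\delta_j\to0$. For Theorem 2.3 this is part of the negated statement, and for Theorem 2.2 it follows from Corollary 5.2.

Along a subsequence, the same inclusion $\omega$ has the largest value of $A$. Then $A>0$, and $E_j\le(CA^{1/2}/j)^j$ by Lemma 6.1. So $E_K^\theta=o(A)$ for all fixed $K$ and $\theta>0$.

By (3.2), $W_l$ is polyharmonic outside the inclusions and their layers, and it is uniformly bounded there. Lemma 3.2 and the two-constants theorem along a chain of balls give

$$\|W_l\|_{H^1(O')}=o(A)\quad\text{for each }l\text{ and each open }O'\Subset O\setminus\overline\omega.\tag{8.1}$$

Let $\Psi_0,\dots,\Psi_l$ be analytic on $\overline\omega$, with $\Delta\Psi_i=n_0\Psi_{i-1}$ and $\Psi_{-1}=0$. By the Cauchy–Kovalevskaya theorem, they extend to $C^{1,1}$ solutions of $\Delta\Psi_i=n\Psi_{i-1}$ in a neighborhood of $\overline\omega$. This neighborhood is independent of $j$, and that is how analyticity produces a Hölder rate.

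Let $\chi$ be a cutoff supported in this neighborhood and equal to $1$ near $\overline\omega$. Multiply the equation (3.2) for $W_{i+1}$ by $\chi\Psi_{l-i}$, integrate, and sum over $i$. The terms containing $n$ cancel, and (8.1) gives

$$\sum_{i=0}^l\int q\,\tilde U_i\Psi_{l-i}=\sum_{i=0}^l\int W_{i+1}\,[\Delta,\chi]\Psi_{l-i}=o(A).\tag{8.2}$$

Take $N=A$ in (6.3), so that

$$|a|+\mu(\partial\omega)=1.\tag{8.3}$$

First use (8.2) with $l=0$ and $\Psi_0=Hh$, the harmonic extension of an analytic function $h$ on $\partial\omega$. By (6.1),

$$\frac{\gamma(h)}A\longrightarrow\gamma_*(h):=\int_{\partial\omega}\Lambda_0h\,d\mu-\frac a\beta\int_\omega Hh.$$

The right side defines a distribution $\gamma_*$ on $\partial\omega$. Lemma 6.1 now gives $\|q\|_{H^{-1}}=o(A^{1/2})$.

By (3.2), (8.1) and induction on $i$, we get $\|\chi W_i\|_{H^1}=o(A^{1/2})$. Hence $\int qW_i\Psi_{l-i}=o(A)$, and we may replace $\tilde U_i$ by $U_i$ in (8.2). Dividing by $A$ and using (6.1), we obtain

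$$\sum_{i=0}^l\ell(U_i\Psi_{l-i})=0\qquad\text{for all }l.$$

Choose $\Psi_i=(\sqrt{n_0}\,\xi\cdot x)^{2i+e}/(2i+e)!$ with $e=0$ or $e=1$. The last identities then say that every Taylor coefficient of $p\mapsto\ell\big(U(p^2)e^{p\sqrt{n_0}\,\xi\cdot x}\big)$ vanishes. Proposition 5.3 gives $a=0$ and $\mu=0$, which contradicts (8.3). ∎

**Proof of (2.2).** The bound for $c-\tilde c$ follows from (2.1) and Lemma 3.2. Put $y=u_{c,\tilde f}-\tilde u$, so that $u_{c,f-\tilde f}=(u-\tilde u)-y$. We have

$$(-\Delta+p^2n)\hat y=(n-\tilde n)\big(p\tilde f-p^2\hat{\tilde u}\big).$$

On the line $\operatorname{Re}p=1$, the energy estimate and the embedding $H^1\subset L^6$ give $\|\hat y(p)\|_{H^1}\le C|p|^2\|n-\tilde n\|_{L^3}$. In addition, $e^{-t}y$, extended by zero to $t<0$, is bounded in $H^1(\mathbb R^4)$. Splitting Plancherel's integral at $|\operatorname{Im}p|=r\ge1$ yields

$$\|e^{-t}y\|^2_{L^2(\mathbb R_+\times\partial\Omega)}\le Cr^5\|n-\tilde n\|_{L^3}^2+Cr^{-1}.$$

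Optimizing in $r$ proves (2.2), with a smaller $\theta$. ∎

**Proof of Proposition 2.4.** We combine Baire's theorem with the counting argument of [Ma, DR]. Let $\mathcal X_K$ be the set of $h$ such that $\|c_h-c_{h'}\|_{L^1}\le KE_K^{1/K}$ for all $h'\in\mathcal X$. It is closed by Lemma 3.1. Every $h$ at which an estimate (2.1) holds belongs to some $\mathcal X_K$. So it suffices to show that each $\mathcal X_K$ has empty interior.

Otherwise $\mathcal X_K$ contains all smooth functions in some $C^l$ ball. For small $\eta$, it then contains $\exp(c_0\eta^{-2/l})$ functions whose speeds are $\eta$-separated in $L^1$. Their data are $(\eta/K)^K$-separated with respect to $E_K$.

On the other hand, by (3.1) the Taylor coefficients of $\hat u-pG_pf$ up to order $K$ are holomorphic and bounded in a fixed complex neighborhood of $\partial\Omega$, uniformly in $h$. Truncating their local Taylor series shows that such a separated set has at most $\exp(C|\log\eta|^4)$ elements. This is a contradiction for small $\eta$. ∎

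## Appendix. Classical results used above

**(A1) Transmission regularity** [Mr, Chapter 6]. Let $c$ be as in Definition 2.1, and let $V\in H^2_{\rm loc}$. If $\Delta V$ is smooth (respectively analytic) up to $\Gamma$ from both sides, then so is $V$, with the usual estimates. Solutions of $(\Delta_x+n\partial_s^2)\mathbf V=0$ are analytic up to $\Gamma\times\mathbb R$ from both sides. Their local holomorphic extensions have radii independent of $\mathbf V$ and are bounded in terms of its $L^2$ norm on a larger open set. These statements follow from regularity for elliptic systems after flattening the interface and reflecting one side. We also use analyticity up to the boundary for the Dirichlet problem with analytic data.

**(A2) Free boundary regularity** [CKS, KN]. Let $\Sigma$ be the part of an open cylinder $O$ on one side of a Lipschitz graph. If some $V\in H^2_{\rm loc}(O)$ satisfies $\Delta V=\mathbf 1_\Sigma$ and $V=0$ on $O\setminus\Sigma$, then the graph is real analytic.

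**(A3) Analytic pseudodifferential operators** [BM]. On a closed analytic surface $\partial\omega$, the map $\Lambda_\lambda$ with $\lambda\ge0$ is an analytic pseudodifferential operator with principal symbol $|\xi|$, and $\Lambda_\lambda-\Lambda_0$ has order $-1$. If an analytic pseudodifferential operator $B$ is elliptic over an open set and $Bg$ is analytic there, then so is the distribution $g$.

**(A4) Holmgren–John theorem** [H, Section 8.6]. Let $y$ solve $(\partial_t^2-\Delta)y=0$ in $(-T,T)\times G$, where $G$ is open, and suppose that $y$ vanishes on $(-T,T)\times G_0$ for an open set $G_0\subset G$. If $x$ is joined to $G_0$ by a path in $G$ of length less than $T-|t|$, then $y$ vanishes near $(t,x)$.
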